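\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cX{\mathcal X}
\def\sB{\mathscr B}
\def\bfa{\mathbf a}
\def\bfn{\mathbf n}
\def\bfy{\mathbf y}
\def\1{{\bf 1}}
\def\vol{\operatorname{vol}}
\def\ap#1{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Strings of consecutive primes]{Multiple recurrence, linear equations and strings of consecutive primes}
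\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ be the $n$-th prime, let $(\cX,\sB,\mu,T)$ be an invertible ergodic system, and let $\ell\in\{2,3\}$. Given $A\in\sB$, $\epsilon>0$ and $m\geq1$, we find infinitely many strings $p_n,\ldots,p_{n+m}$ of bounded diameter, all of whose members $p$ satisfy
$$
\mu(A\cap T^{-(p-1)}A\cap\cdots\cap T^{-\ell(p-1)}A)\geq\mu(A)^{\ell+1}-\epsilon.
$$
This answers a question of Pan. We also prove the polynomial multidimensional Szemer\'edi theorem simultaneously for all the primes of a string. Finally, we solve every admissible linear system of finite complexity inside an arbitrary set of primes which meets all strings of a given length and of suitably bounded diameter. For example, every large odd integer equals $p_a+p_b+p_c$ with the indices $a,b,c$ in any prescribed residue classes.
\end{abstract}
\maketitle

\section{Introduction}

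Let $(\cX,\sB,\mu,T)$ be an invertible measure-preserving probability system and let $\mu(A)>0$. Furstenberg \cite{Fu77} proved that for every $\ell\geq1$, the set $A\cap T^{-n}A\cap\cdots\cap T^{-\ell n}A$ has positive measure for infinitely many $n$. Bergelson and Leibman \cite{BL96} extended this to polynomial iterates of commuting transformations. One may hope that the measure can be made as large as $\mu(A)^{\ell+1}-\epsilon$. For $\ell=1$ this is Khintchine's theorem \cite{Kh34}. Bergelson, Host and Kra \cite{BHK05} proved it for $\ell=2,3$ when $T$ is ergodic, and showed that it fails without ergodicity and for $\ell\geq4$.

These theorems remain true when $n$ is a prime minus one. For the Bergelson-Leibman theorem this is due to Frantzikinakis, Host and Kra \cite{FHK13}. For ergodic $T$ and $\ell\leq3$, Donoso, Le, Moreira and Sun \cite{DLMS21} showed that
$$
\Lambda_{A,\epsilon}^{(\ell)}=\big\{p\text{ prime}:\,\mu(A\cap T^{-(p-1)}A\cap\cdots\cap T^{-\ell(p-1)}A)\geq\mu(A)^{\ell+1}-\epsilon\big\}
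$$
has positive lower density in the primes.

Now let $p_n$ denote the $n$-th prime. We call $\{p_n,p_{n+1},\ldots,p_{n+m}\}$ an {\it $(m,D)$-string} if $p_{n+m}-p_n\leq D$. After Zhang \cite{Zh14} had settled the case $m=1$, Maynard \cite{Ma15} and Tao proved that for every $m$ there are infinitely many $(m,D)$-strings for some $D$. The strings can be placed in any reduced residue class \cite{BFT15,Ma16}, which refines a theorem of Shiu \cite{Shi00}. However, a set of primes need not contain any close pair, even if it has relative density $1$.

Pan \cite{Pa16} joined the two subjects by proving the Maynard-Tao theorem inside $\Lambda_{A,\epsilon}^{(1)}$. At the end of his paper he asked whether the same can be done for $\Lambda_{A,\epsilon}^{(2)}$ and $\Lambda_{A,\epsilon}^{(3)}$. Our first theorem answers this question.

\begin{theorem}\label{T1}
Let $(\cX,\sB,\mu,T)$ be an invertible ergodic system. Let $\mu(A)>0$, $\epsilon>0$, $\ell\in\{2,3\}$ and $m\geq1$. Then the integers $n$ with
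$$
p_n,p_{n+1},\ldots,p_{n+m}\in\Lambda_{A,\epsilon}^{(\ell)}
$$
have positive lower density. Moreover, there is a constant $C$ such that $p_{n+m}-p_n\leq C$ for infinitely many of these $n$.
\end{theorem}

For longer patterns and general systems, we obtain Szemer\'edi-type recurrence for all the primes of a string at once.

\begin{theorem}\label{T2}
Let $T$ be a measure-preserving action of $\Z^r$ on a probability space $(\cX,\sB,\mu)$, and let $\mu(A)>0$. Let $P_1,\ldots,P_\ell\in\Z[x]^r$ have degree at most $d$ and vanish at $0$. For any $m\geq1$ there are $c,C>0$, depending only on $m,\ell,d$ and $\mu(A)$, such that the integers $n$ with
$$
\mu\bigg(A\cap\bigcap_{i=0}^m\bigcap_{j=1}^\ell T^{-P_j(p_{n+i}-1)}A\bigg)\geq c
$$
have positive lower density, and $p_{n+m}-p_n\leq C$ for infinitely many of them.
\end{theorem}

In particular, for commuting invertible transformations $T_0,\ldots,T_m$,
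$$
\liminf_{N\to\infty}\frac1N\sum_{n\leq N}\mu\big(A\cap T_0^{-(p_n-1)}A\cap T_1^{-(p_{n+1}-1)}A\cap\cdots\cap T_m^{-(p_{n+m}-1)}A\big)>0.
$$

The method also applies to sets of primes with no dynamical structure at all. A system $\psi_1,\ldots,\psi_t:\Z^d\to\Z$ of affine-linear forms has {\it finite complexity} if its linear parts are non-zero and pairwise linearly independent. It is {\it admissible} if no prime divides $\psi_1(\bfn)\cdots\psi_t(\bfn)$ for all $\bfn$. Green, Tao and Ziegler \cite{GT10,GT12,GTZ12} counted the prime values of such systems. The next theorem contains both the Maynard-Tao theorem and, up to a constant factor, their lower bound.

\begin{theorem}\label{T3}
For any $m,d,t,B\geq1$ there are $k,c,C>0$ such that the following holds for all large $X$ and all $C\leq D\leq\log X$. Let $\psi_1,\ldots,\psi_t:\Z^d\to\Z$ be an admissible system of finite complexity with linear coefficients bounded by $B$. Let $K\subseteq[-X,X]^d$ be convex, with $\vol(K)\geq X^d/B$ and $\psi_j(K)\subseteq[1,X]$ for all $j$. Let $Q_1,\ldots,Q_t$ be any sets of primes, each of which meets every $(m,D)$-string. Then
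$$
\big|\{\bfn\in K\cap\Z^d:\,\psi_j(\bfn)\in Q_j\text{ for all }j\}\big|\geq c\bigg(\frac D{\log X}\bigg)^{kt}\frac{X^d}{(\log X)^t}.
$$
\end{theorem}

Here are two consequences, one from each end of the range of $D$. Recall that $I\subseteq\N$ is {\it syndetic} if it meets every sufficiently long interval of $\N$. With $D=\log X$, we get the Hardy-Littlewood order of magnitude for the solutions of any such system in $\{p_n:\,n\in I\}$. The system $n_1,\,n_2,\,X-n_1-n_2$ on $[1,X/3]^2$ gives

\begin{corollary}\label{C1}
Let $I_1,I_2,I_3\subseteq\N$ be syndetic, for instance residue classes. Then every large odd integer $X$ has $\gg X^2/(\log X)^3$ representations
$$
X=p_a+p_b+p_c,\qquad a\in I_1,\ b\in I_2,\ c\in I_3.
$$
\end{corollary}

These sets of primes can have arbitrarily small relative density, whereas the sharp threshold in the density version of Vinogradov's theorem is $5/8$ \cite{Sh14}. No equidistribution is assumed. Even for the primes $p_{2n}$ modulo $3$, none seems to be known.

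A set $S\subseteq\N$ is an {\it $IP_r^*$ set} if for any $n_1,\ldots,n_r\in\N$ it contains $\sum_{i\in I}n_i$ for some non-empty $I\subseteq\{1,\ldots,r\}$. With $D=C$ we shall deduce

\begin{corollary}\label{C2}
For any $m,r\geq1$ there is $C=C(m,r)$ such that for every $IP_r^*$ set $S$, the set $S+1$ contains infinitely many $(m,C)$-strings.
\end{corollary}

The closest earlier work is the following. Shao and Ter\"av\"ainen \cite{ST21} proved a Bombieri-Vinogradov theorem for nilsequences, which is our main arithmetic input. They used it to find close pairs of primes with $\|P(p)\|<\rho$, where $P$ is a real polynomial with an irrational non-constant coefficient and $\|\cdot\|$ is the distance to $\Z$. Bienvenu, Shao and Ter\"av\"ainen \cite{BST23}, extending \cite{MS17}, solved linear systems in the set of all $n$ for which a fixed tuple $n+H$ contains several primes. They did so by sieving inside nil-Bohr sets. In Theorem \ref{T3}, by contrast, $Q_j$ may consist of one arbitrarily chosen prime from each string, so its distribution cannot be computed.

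Our plan is as follows. In Section 2 we show that Maynard's weight for a tuple $(h_1,\ldots,h_k)$ is Gowers uniform, and stays so when one member of the tuple is required to be prime. In Section 3 we deduce that strings are detected in the presence of any test function $\Phi(n)$ which does not correlate with uniform functions. We take $\Phi(n)$ to be essentially $u(n+h_1)\cdots u(n+h_k)$, which constrains all the members at once. Its mean over $n$ and over all tuples is bounded below, by H\"older's inequality. (Tao and Ziegler \cite{TZ23} combined an intersectivity argument of this kind with Maynard's sieve for another purpose.)

There is a danger of circularity, since $k$ must be large in terms of the order of the Gowers norm, while $\Phi$ becomes more complicated as $k$ grows. We avoid it by taking $u$ from classes of a fixed order which are closed under multiplication. These are the multiple correlation sequences in Section 4 and the dual functions in Section 5. The theorems are proved in Section 6.

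We write $[N]=\{1,\ldots,N\}$ and identify it with $\Z_N=\Z/N\Z$. The symbol $\E$ without a subscript is the average over $[N]$, and $y_+=\max(y,0)$. The functions $\tau$ and $\phi$ are the divisor function and Euler's function. We put $\varpi(n)=\log n$ for prime $n$ and $\varpi(n)=0$ otherwise. In Section 2, where no system occurs, $\mu$ is the M\"obius function. For real $f$, the Gowers norm is given by
$$
\|f\|_{U^s(\Z_N)}^{2^s}=\E_{n\in\Z_N,\,\bfy\in\Z_N^s}\prod_{\alpha\in\{0,1\}^s}f(n+\alpha\cdot\bfy).
$$
For $\|f\|_{U^s[N]}$ one averages instead over those $(n,\bfy)\in\Z^{s+1}$ with all $n+\alpha\cdot\bfy\in[N]$. The lift of $f$ to $\Z_{3N}$ is a sum of three translates of $f\1_{[N]}$, so
\begin{equation}\label{cyclic}
\|f\|_{U^s(\Z_N)}\leq3\|f\|_{U^s[N]}.
\end{equation}

\section{Maynard's sieve weights and the Gowers norms}

Fix integers $s\geq2$, $M\geq4^s$ and $k\geq2$. The integer $w$ is always large in terms of the fixed parameters, and $N$ is large in terms of $w$. Put
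$$
W=\prod_{p\leq w}p,\qquad R=N^{\frac1{8M}},\qquad\cL=\frac{\phi(W)}W\log R.
$$
Let $b$ and $L$ be any integers with
\begin{equation}\label{bL}
|b|<W,\qquad(b,W)=1,\qquad w\leq L\leq W^{-3}\log N.
\end{equation}
Write $\ap n=Wn+b$, and let $\cP$ be the set of primes greater than $\sqrt N$.

Implied constants may depend on the fixed parameters, but not on $w$ unless this is indicated. The notation $o(1)$ refers to $N\to\infty$ with $w$ fixed. We write $o_w(1)$ for a quantity which tends to $0$ when first $N\to\infty$ and then $w\to\infty$. All estimates are uniform in $b$, $L$ and the tuples $H$ below.

For $y\neq0$, let $\sigma(y)=\sum_{p\mid y,\,p>w}1/p$. For any $A>0$ we have $e^{A\sigma(y)}\leq\prod_{p\mid y}(1+e^A/p)$, and expanding the product gives
\begin{equation}\label{sigma}
\sum_{1\leq y\leq Y}e^{A\sigma(y)}\ll_AY.
\end{equation}
Call $H=(h_1,\ldots,h_k)\in[L]^k$ {\it good} if the $h_i$ are distinct and $\sum_{i<j}\sigma(h_i-h_j)\leq w^{-1/2}$. At most $L^2/p$ pairs of distinct elements of $[L]$ are congruent modulo $p$. So by Markov's inequality, the proportion of tuples which are not good is at most $k^2(L^{-1}+w^{-1/2})=o_w(1)$.

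For a real function $G\in C_c^\infty(\R^a)$, define
$$
\Omega_G(x_1,\ldots,x_a)=\bigg(\sum_{d_1\mid x_1,\ldots,d_a\mid x_a}\mu(d_1)\cdots\mu(d_a)\,G\bigg(\frac{\log d_1}{\log R},\ldots,\frac{\log d_a}{\log R}\bigg)\bigg)^2
$$
and $\cJ(G)=\int_{[0,\infty)^a}(\partial_1\cdots\partial_aG)^2$. We say that $G$ has {\it level} $r$ if it vanishes at the points of $[0,\infty)^a$ whose coordinates have sum at least $r$. Under tensor products, $\Omega$ and $\cJ$ multiply and the levels add.

Fix $\chi\in C_c^\infty(\R)$ of level $1$ with $\chi(0)=1$. Fix $F\in C_c^\infty(\R^k)$ of level $1$, let $F_i$ be its restriction to the hyperplane $t_i=0$, and assume that $\cJ(F)$ and all $\cJ(F_i)$ are positive. With $x_j=\ap{n+h_j}$, set
\begin{align*}
\omega_H(n)&=\frac{\cL^k}{\cJ(F)}\Omega_F(x_1,\ldots,x_k),&
\omega_H^{(i)}(n)&=\frac{\cL^{k-1}}{\cJ(F_i)}\Omega_{F_i}\big((x_j)_{j\neq i}\big),\\
\omega_{H,i}(n)&=\frac{\phi(W)\log N}W\1_\cP(x_i)\,\omega_H^{(i)}(n),&
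\nu_{H,i}(n)&=\frac{\cL}{\cJ(\chi)}\Omega_\chi(x_i)\,\omega_H^{(i)}(n).
\end{align*}
An element of $\cP$ has no divisor in $(1,R]$. Hence
\begin{equation}\label{kappa}
\omega_{H,i}\ll\nu_{H,i},\qquad\1_\cP(x_i)\,\omega_H(n)=\kappa_i\,\omega_{H,i}(n),\qquad\text{where }\kappa_i=\frac{\cJ(F_i)}{8M\cJ(F)}.
\end{equation}
By the divisor bound, all four weights are at most $N^{O(1/\log\log N)}$ for $|n|\ll N$.

\begin{proposition}\label{uniform}
For every good $H$ and every $1\leq i\leq k$,
$$
\|\omega_H-1\|_{U^s[N]}=o_w(1),\qquad\|\omega_{H,i}-1\|_{U^s[N]}=o_w(1).
$$
\end{proposition}

We begin with a correlation estimate, proved by the Fourier method of \cite[Appendix D]{GT10} and \cite{Pol14}. It allows repeated forms, and also factors
$$
\vartheta_z(x)=\prod_{w<p\leq z}\frac p{p-1}\1_{p\nmid x},\qquad z\leq(\log N)^{O(1)}.
$$

\begin{lemma}\label{corr}
For $1\leq j\leq v$ let $x_j=W\ell_j(\bfn)+b_j$, where $(b_j,W)=1$ and the $\ell_j$ are fixed non-zero integral linear forms on $\Z^d$. For $i\neq j$, assume that either $\ell_i,\ell_j$ are linearly independent, or $\ell_i=\ell_j$ and $b_i\neq b_j$. Let $\sigma$ be the sum of $\sigma(b_i-b_j)$ over the pairs $i<j$ of the second kind.

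Fix $u\leq v$, a surjection $\iota:[a]\to[u]$, and $G\in C_c^\infty(\R^a)$ of level $2M$. Put $\Omega=\Omega_G(x_{\iota(1)},\ldots,x_{\iota(a)})$. Then for any convex $K\subseteq[-O(N),O(N)]^d$,
$$
\frac{\cL^u}{N^d}\sum_{\bfn\in K\cap\Z^d}\Omega\prod_{j>u}\vartheta_z(x_j)=c(G,\iota)\frac{\vol(K)}{N^d}+O\big((\sigma+w^{-1})e^{O(\sigma)}\big).
$$
Here $c(G,\iota)$ is a constant, which equals $\cJ(G)$ if $\iota$ is a bijection.
\end{lemma}

\begin{proof}
Let $\E^*$ be the expectation when the residues of $\bfn$ modulo the different primes are independent and uniform. Let $q_1,\ldots,q_v$ be square-free, with least common multiple $q\leq N$. The conditions $q_j\mid x_j$ select at most $q^{d-1}$ classes modulo $q$, and each class has $\vol(K)q^{-d}+O((N/q)^{d-1})$ points in $K$. Thus
\begin{equation}\label{lattice}
\sum_{\bfn\in K\cap\Z^d}\prod_j\1_{q_j\mid x_j}=\vol(K)\,\E^*\prod_j\1_{q_j\mid x_j}+O(N^{d-1}).
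\end{equation}
Let $Y$ count the pairs $(j,p)$ with $j>u$, $w<p\leq z$ and $p\mid x_j$. Put $Y_r=\sum_{i\leq r}(-1)^i\binom Yi$ and take an even $r=\sqrt{\log N}+O(1)$. Then $Y_{r-1}\leq\1_{Y=0}\leq Y_r$. Since $R^{2M}=N^{1/4}$, both $\Omega Y_{r-1}$ and $\Omega Y_r$ are sums, with bounded coefficients, of at most $N^{1/2+o(1)}$ products to which \eqref{lattice} applies. Also
$$
\E^*\,\Omega\,(Y_r-Y_{r-1})\leq2^{-r}\E^*\,\Omega\,3^Y\ll2^{-r}\prod_{p\leq N}\big(1+O(p^{-1})\big),
$$
which is smaller than any negative power of $\log N$. So up to $o(1)$, the left side in the lemma is $\vol(K)N^{-d}\cL^u\,\E^*\,\Omega\prod_{j>u}\vartheta_z(x_j)$.

By Fourier inversion, there is a Schwartz function $g$ on $\R^{2a}$ with
$$
(G\otimes G)(t)=\int g(\xi)\exp\bigg(-\sum_{l=1}^{2a}(1+i\xi_l)t_l\bigg)d\xi.
$$
Let $I_j\subseteq[2a]$ be the set of variables attached to $x_j$. Put $z_l=(1+i\xi_l)/\log R$ and $z_S=\sum_{l\in S}z_l$. Let $\lambda_j(p)=1-\prod_{l\in I_j}(1-p^{-z_l})$ for $j\leq u$, and $\lambda_j(p)=\1_{p\leq z}$ for $j>u$. By absolute convergence and independence,
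$$
\E^*\,\Omega\,\1_{Y=0}=\int g(\xi)\prod_{p>w}\E^*\prod_{j=1}^v\big(1-\lambda_j(p)\1_{p\mid x_j}\big)\,d\xi.
$$
Each event $p\mid x_j$ has probability $1/p$. Two of them occur together with probability at most $p^{-2}$, unless $\ell_i=\ell_j$ and $p\mid b_i-b_j$. So the factor at $p$ is $\prod_j(1-\lambda_j(p)/p)$ times $1+O(p^{-2})$, or times $1+O(p^{-1})$ for those exceptional primes. For $j\leq u$,
$$
1-\frac{\lambda_j(p)}p=\big(1+O(p^{-2})\big)\prod_{\emptyset\neq S\subseteq I_j}\big(1-p^{-1-z_S}\big)^{-(-1)^{|S|}}.
$$
The factors with $j>u$ cancel the normalization of $\vartheta_z$. Let $\zeta_W$ be the zeta function without its Euler factors at $p\leq w$. We obtain
$$
\E^*\,\Omega\prod_{j>u}\vartheta_z(x_j)=\int g(\xi)\big(1+\delta(\xi)\big)\prod_{j\leq u}\prod_{\emptyset\neq S\subseteq I_j}\zeta_W(1+z_S)^{(-1)^{|S|}}d\xi,
$$
where $\delta(\xi)\ll(\sigma+w^{-1})e^{O(\sigma)}$.

We always have $\zeta_W(1+z_S)^{\pm1}\ll\log R$, so the range $|\xi|>\sqrt{\log R}$ is negligible. In the remaining range, $\zeta_W(1+z_S)=(1+o(1))\cL/\sum_{l\in S}(1+i\xi_l)$. Since $\sum_{S\neq\emptyset}(-1)^{|S|}=-1$, the lemma follows with
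$$
c(G,\iota)=\int g(\xi)\prod_{j\leq u}\prod_{\emptyset\neq S\subseteq I_j}\bigg(\sum_{l\in S}(1+i\xi_l)\bigg)^{-(-1)^{|S|}}d\xi.
$$
If $\iota$ is a bijection, the double product is $\prod_{l\leq a}(1+i\xi_l)(1+i\xi_{a+l})/(2+i\xi_l+i\xi_{a+l})$. Differentiating the formula for $G\otimes G$ once in each variable and integrating over $t_l=t_{a+l}\geq0$ shows that $c(G,\iota)=\cJ(G)$.
\end{proof}

Suppose that $t\leq M$ and that each of $f_1,\ldots,f_t$ is one of the functions
$$
1,\qquad\omega_H,\qquad\nu_{H,i},\qquad\omega_{H,i}^z(n):=\vartheta_z(\ap{n+h_i})\,\omega_H^{(i)}(n),
$$
where $b$, $i$ and the good tuple $H$ may vary with the function. Let $\psi_1,\ldots,\psi_t$ be a system of finite complexity with bounded linear coefficients and arbitrary constant terms. Then Lemma \ref{corr} applies with $\iota$ bijective and $\sigma\leq tw^{-1/2}$, and gives
\begin{equation}\label{forms}
\sum_{\bfn\in K\cap\Z^d}\prod_{j=1}^tf_j(\psi_j(\bfn))=\vol(K)+o_w(N^d).
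\end{equation}
Expanding the Gowers norms, we deduce that
\begin{equation}\label{easy}
\|\omega_H-1\|_{U^s[N]}=o_w(1),\qquad\|\omega_{H,i}^z-1\|_{U^s[N]}=o_w(1).
\end{equation}

Call $\nu:\Z_{N'}\to[0,\infty)$ {\it $(M,\eta)$-pseudorandom} if $|\E_{\bfn\in\Z_{N'}^d}\prod_{j\leq t}\nu(\psi_j(\bfn))-1|\leq\eta$ for all systems of finite complexity in which $d$, $t$ and the linear coefficients are bounded by $M$. As $M\geq4^s$, this implies $\|\nu-1\|_{U^{2s}(\Z_{N'})}\ll\eta^{1/4^s}$.

Let $N\leq N'\leq20N$. We may cut $(0,N']^d$ into $O(1)$ convex pieces on which all $\lceil\psi_j/N'\rceil$ are constant, and apply \eqref{forms} to each piece. This proves:\medskip

\noindent($*$) Any convex combination of $1$ and of translates of the $\nu_{H,i}$, with varying $b$, $i$ and good $H$, is $(M,o_w(1))$-pseudorandom when restricted to $[N']=\Z_{N'}$.\medskip

We need some known facts about nilsequences. These are the sequences $\xi(n)=\Theta(g^ny)$, where $y$ is a point of a nilmanifold $\cG/\Gamma$, the group $\cG$ is connected and simply connected, $g\in\cG$, and $\Theta$ is Lipschitz. A {\it bounded family} consists of all nilsequences arising from finitely many given nilmanifolds and a given bound for the Lipschitz norm.

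\begin{lemma}\label{tools}
For every $\delta>0$ there are $\eta>0$ and a bounded family $\Xi$ of $(s-1)$-step nilsequences such that {\rm(i)} and {\rm(ii)} hold whenever $\nu\geq0$ and $\|\nu-1\|_{U^{2s}(\Z_{N'})}\leq\eta$.

{\rm(i)} If $0\leq f\leq\nu$, then $\|f-g\|_{U^s(\Z_{N'})}\leq\delta$ for some $g:\Z_{N'}\to[0,1]$.

{\rm(ii)} If $N'\in[10N,20N]$ is prime, $|f|\leq\nu$ on $[N]$ and $\|f\|_{U^s[N]}\geq\delta$, then $|\E f\xi|\gg_\delta1$ for some $\xi\in\Xi$.

{\rm(iii)} Conversely, if $\E|f|\leq1$ and $|\E f\xi|\geq\delta$ for some $\xi$ in any given bounded family $\Xi'$ of $(s-1)$-step nilsequences, then $\|f\|_{U^s[N]}\gg_{\delta,\Xi'}1$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) are \cite[Corollary 4.4 and Theorem 5.1]{DK22}; the latter rests on the inverse theorem \cite{GTZ12}. Part (iii) is \cite[Corollary 11.6]{GT10}.
\end{proof}

\begin{lemma}\label{BV}
Let $\Xi$ be a bounded family and $A\geq2$. There is a constant $C\geq A$ such that, with $z=(\log x)^C$ and $P=\prod_{p\leq z}p$,
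$$
\sum_{q\leq x^{1/5}}\max_{(c,q)=1}\sup_{\xi\in\Xi}\bigg|\sum_{\substack{n\leq x\\ n\equiv c\ (\mathrm{mod}\ q)}}\bigg(\varpi(n)-\frac P{\phi(P)}\1_{(n,P)=1}\bigg)\xi(n)\bigg|\ll\frac x{(\log x)^{A-3}}.
$$
\end{lemma}

\begin{proof}
We may assume that $\Xi$ contains all linear phases $e^{2\pi i\alpha n}$. Shao and Ter\"av\"ainen \cite[Theorem 1.3]{ST21} proved, for some $C$, the bound $O(x(\log x)^{-A})$ with $qP/\phi(qP)$ in place of $P/\phi(P)$. (They use the von Mangoldt function, but the higher prime powers contribute only $x^{7/10+o(1)}$.)

Take $q=1$ and a prime $r\in(z,2z]$. The function $\1_{r\mid n}$ is an average of linear phases, and for this function the inner sum has size $\gg x/r$ by Brun's sieve. Hence $C\geq A$. Now $qP/\phi(qP)=(1+O(z^{-1}\log x))P/\phi(P)$, so changing the factor costs $O(z^{-1}x(\log x)^3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
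The first estimate is in \eqref{easy}. By \eqref{kappa}, we have $|\omega_{H,i}-1|\ll(1+\nu_{H,i})/2$. So by ($*$) and Lemma \ref{tools}(ii), it is enough to prove that $\E(\omega_{H,i}-1)\xi=o_w(1)$, uniformly for $\xi$ in a fixed bounded family $\Xi$ of $(s-1)$-step nilsequences. By \eqref{forms}, \eqref{easy} and Lemma \ref{tools}(iii), this is true with $\omega_{H,i}^z$ in place of $\omega_{H,i}$. It remains to compare these two weights.

Put $x=\ap{N+h_i}$, let $A$ be large in terms of $k$, and take $z$ and $P$ from Lemma \ref{BV}. Write $y=\ap{n+h_i}$. Replacing $\1_\cP(y)\log N$ by $\varpi(y)$ changes $\omega_{H,i}$ by $o(1)$ in mean. Indeed, for any fixed small $\delta>0$ the terms $n\leq N^{1-\delta}$ are negligible, the others change by a factor $1+O(\delta)$, and $\E\,\omega_{H,i}\ll1$. Since $(y,W)=1$, we have $\vartheta_z(y)=\frac{\phi(W)}W\frac P{\phi(P)}\1_{(y,P)=1}$. So it suffices to show that
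\begin{equation}\label{compare}
\sum_{n\leq N}\bigg(\varpi(y)-\frac P{\phi(P)}\1_{(y,P)=1}\bigg)\omega_H^{(i)}(n)\,\xi(n)=o(N).
\end{equation}
Every element of $\cG$ has a $W$-th root, so $\xi(n)=\xi'(y)$ for some $\xi'\in\Xi$.

Expand the square in $\omega_H^{(i)}$. Each term has a coefficient $O((\log N)^k)$ and imposes the conditions
$$
y\equiv b\ (\mathrm{mod}\ W),\qquad[d_j,e_j]\mid y+W(h_j-h_i)\quad(j\neq i).
$$
If these are consistent, they define one class modulo some $q\leq WR^2\leq x^{1/5}$. Each $q$ arises at most $\tau(q)^{2k}$ times. If the class is not reduced, then all its elements are divisible by a prime factor of some $h_j-h_i$. This prime is at most $L\leq z$, so at most one element of the class contributes. These classes, and the extension of the range of $y$ to $[1,x]$, therefore cost $O(x^{1/4})$ in total.

The sum over a reduced class is trivially $O(x\log x/q)$. By the Cauchy-Schwarz inequality and Lemma \ref{BV}, the reduced classes contribute
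$$
\ll(\log N)^k\bigg(\sum_{q\leq x}\frac{\tau(q)^{4k}x\log x}q\bigg)^{1/2}\bigg(\frac x{(\log x)^{A-3}}\bigg)^{1/2}=o(N).
$$
This proves \eqref{compare}.
\end{proof}

\section{Detecting consecutive primes}

Fix $m\geq1$. From now on, $k$ and $F$ are chosen in terms of $m$ and $M$ so that
\begin{equation}\label{large}
\kappa_1+\cdots+\kappa_k\geq m+1.
\end{equation}
This is possible for the following reason. By \cite[Proposition 4.3]{Ma15}, for large $k$ there is a function $f$ supported on the simplex $\{t_i\geq0,\ \sum t_i\leq1\}$ with
$$
\sum_{i=1}^k\int\bigg(\int f\,dt_i\bigg)^2\prod_{j\neq i}dt_j>8M(m+1)\int f^2.
$$
Taking absolute values and approximating in $L^2$, we may assume that $f$ is non-negative, smooth, and supported in the interior of the simplex. Let $F(t)$ be the integral of $f$ over $t+[0,\infty)^k$, multiplied by a smooth cutoff equal to $1$ on $[0,1]^k$. The displayed inequality then reads $\sum_i\cJ(F_i)>8M(m+1)\cJ(F)$.

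Let $Y_H(n)=1$ if $\cP\cap\{\ap{n+h_1},\ldots,\ap{n+h_k}\}$ contains an $(m,WL)$-string, and $Y_H(n)=0$ otherwise. For $\Phi:[N]\to[0,1]$, put
$$
\cE_H(\Phi)=|\E(\omega_H-1)\Phi|+\sum_{i=1}^k|\E(\omega_{H,i}-1)\Phi|.
$$

\begin{proposition}\label{detect}
For every good $H$ and every $\Phi:[N]\to[0,1]$,
$$
k\,\E\,\omega_HY_H\Phi\geq\E\,\Phi-O(\cE_H(\Phi))-O(W^{-1}).
$$
\end{proposition}

\begin{proof}
Let $Z(n)$ count the elements of $\cP\cap[\ap n,\ap{n+L}]$ other than the $\ap{n+h_i}$. Then
\begin{equation}\label{pointwise}
kY_H(n)\geq\sum_{i=1}^k\1_\cP(\ap{n+h_i})-m-kZ(n).
\end{equation}
Indeed, the right side is at most $k$. If it is positive, then the tuple contains at least $m+1$ elements of $\cP$ and there is no other prime between them.

Let $0\leq y\leq WL$ be different from all $Wh_i$. If $(b+y,W)>1$, then $\ap n+y\notin\cP$. Otherwise we use $\1_\cP\leq\Omega_\chi$ and Lemma \ref{corr} with $u=v=k+1$, and get
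$$
\E\,\omega_H(n)\1_\cP(\ap n+y)\ll\cL^{-1}\sum_{i=1}^ke^{O(\sigma(y-Wh_i))}.
$$
Summing over $y$ by \eqref{sigma}, and using \eqref{bL}, we find that $\E\,\omega_HZ\ll WL/\cL\ll W^{-1}$. Now multiply \eqref{pointwise} by $\omega_H\Phi$, take the average, and apply \eqref{kappa} and \eqref{large}.
\end{proof}

To obtain positive proportions we average over the tuples, in the spirit of \cite{GPY13} and \cite{Ma16}. The total weight placed on the integer $\ap n$ is
$$
V_b(n)=\frac1{L^k}\sum_{H\text{ good}}\sum_{i=1}^k\omega_H(n-h_i).
$$
The next lemma will be used to remove this weight.

\begin{lemma}\label{second}
Let $\psi_1,\ldots,\psi_t$ be a system of finite complexity on $\Z^d$ with bounded linear coefficients and $t\leq M$. Then for any $b_1,\ldots,b_t$ as in \eqref{bL},
$$
\sum_{\bfn\in[-N,N]^d\cap\Z^d}\ \prod_{j=1}^tV_{b_j}(\psi_j(\bfn))^2\ll N^d\bigg(\frac{\cL^k}{L^{k-1}}\bigg)^t.
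$$
\end{lemma}

\begin{proof}
Expand the squares. For each $j$ we must choose two good tuples $H,H'$ and two indices $i,i'$. Let $U_j=(H-h_i)\cup(H'-h'_{i'})$. This is a subset of $[-L,L]$ containing $0$, and $k\leq|U_j|\leq2k-1$. Each such set arises from $O(L^2)$ choices. Let $\sigma(U)$ be the sum of $\sigma(y-y')$ over the pairs $y<y'$ in $U$. By Lemma \ref{corr}, a given choice for all $j$ contributes
$$
\ll N^d\prod_{j=1}^tL^{-2k}\cL^{2k-|U_j|}e^{O(\sigma(U_j))}.
$$
We have $e^{O(\sigma(U))}\leq\sum_{y<y'}e^{O(\sigma(y-y'))}$. So by \eqref{sigma}, the sum of $e^{O(\sigma(U))}$ over the possible sets $U$ of size $u$ is $O(L^{u-1})$. Since $L\leq\cL$, each $j$ contributes a factor
$$
\ll\sum_{u=k}^{2k-1}L\bigg(\frac\cL L\bigg)^{2k-u}\ll\frac{\cL^k}{L^{k-1}},
$$
as claimed.
\end{proof}

\section{Multiple correlation sequences}

We say that a family of sets $(E_n)_{n\in\Z}$ has {\it type} $(\ell,d)$ if
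$$
E_n=T^{-P_1(n)}A_1\cap\cdots\cap T^{-P_\ell(n)}A_\ell.
$$
Here $T$ is a measure-preserving action of some $\Z^r$ on a probability space, the $A_j$ are measurable, and the $P_j\in\Z[x]^r$ have degree at most $d$. The rank $r$ is not restricted.

\begin{proposition}\label{recur}
Fix $m,\ell,d\geq1$ and $\beta,\epsilon\in(0,1)$. For suitable $s$ and $M$ there are $c,w_0>0$, depending only on these data, such that the following holds for $w\geq w_0$. Let $(E_n)$ have type $(\ell,d)$ and let $0\leq\lambda\leq1$. Assume that $\mu(E_{\ap n})\geq\lambda+\epsilon$ for at least $\beta N$ values of $n\in[N]$. Then the number of $(m,WL)$-strings $S$ with $\min S\leq\ap N$ and
\begin{equation}\label{success}
\min_{p\in S}\mu(E_p)>\lambda,\qquad\mu\bigg(\bigcap_{p\in S}E_p\bigg)>c
\end{equation}
is $\gg NL^{k-1}\cL^{-k}$.
\end{proposition}

Let $\cC_{\ell,d}$ be the class of all sequences $n\mapsto\mu(E_n)$ with $(E_n)$ of type $(\ell,d)$. It contains the constants in $[0,1]$ and is closed under integral affine substitutions of $n$. It is also closed under multiplication, since we may let $\Z^r\times\Z^{r'}$ act on the product of two spaces and take the sets $A_j\times A_j'$.

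\begin{lemma}\label{anti}
There is $s=s(\ell,d)\geq2$ with the following property. Let $a:[N]\to\R$ satisfy
$$
|a|\leq N^{O(1/\log\log N)},\qquad\E|a|\ll1,\qquad\|a\|_{U^s[N]}=o_w(1).
$$
Then for any fixed $u$ and any fixed continuous $\Theta:[0,1]^u\to\R$,
$$
\E\,a\,\Theta(c_1,\ldots,c_u)=o_w(1)
$$
uniformly for $c_1,\ldots,c_u\in\cC_{\ell,d}$.
\end{lemma}

\begin{proof}
After absorbing the constant terms into the $A_j$, we may write $T^{P_j(n)}=S_{1,j}^nS_{2,j}^{n^2}\cdots S_{d,j}^{n^d}$ with $d\ell$ commuting transformations $S_{i,j}$. So \cite[Lemma 3.5]{FHK13} provides $s=s(\ell,d)$ such that
$$
|\E\,ac|\ll\|a\|_{U^s[N]}+o(1)
$$
uniformly for $c\in\cC_{\ell,d}$. That lemma is stated for a fixed sequence $a(n)=n^{o(1)}$. But its $o(1)$ comes only from the diagonal terms in van der Corput's inequality, which are $O(N^{-1}(1+\|a\|_\infty)^{O(1)})$. It is therefore uniform under our hypothesis.

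Every monomial in $c_1,\ldots,c_u$ lies in $\cC_{\ell,d}$, so the lemma holds when $\Theta$ is a polynomial. Since $\E|a|\ll1$, the general case follows by uniform approximation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recur}]
Take $s=s((m+1)\ell,d)$ and $M=4^s$. This determines $k$. Put $3c=(\beta\epsilon/2)^k$ and $\rho(y)=\min(1,y_+)$. For $H\in[L]^k$, define
$$
\Phi_H(n)=\prod_{i=1}^k\rho\bigg(\frac{\mu(E_{\ap{n+h_i}})-\lambda}\epsilon\bigg)\prod_{\substack{I\subseteq[k]\\|I|=m+1}}\rho\bigg(\frac1c\,\mu\Big(\bigcap_{i\in I}E_{\ap{n+h_i}}\Big)-1\bigg).
$$
This is a fixed continuous function of boundedly many members of $\cC_{(m+1)\ell,d}$, one of which is the constant $\lambda$. By Proposition \ref{uniform} and Lemma \ref{anti}, we have $\cE_H(\Phi_H)=o_w(1)$ for good $H$.

Let $E'_n=E_{\ap n}$ if $\mu(E_{\ap n})\geq\lambda+\epsilon$, and $E'_n=\emptyset$ otherwise. By H\"older's inequality,
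\begin{align*}
\E_{H\in[L]^k}\E_{n\in[N]}\,\mu\bigg(\bigcap_{i=1}^kE'_{n+h_i}\bigg)&=\E_{n\in[N]}\int\big(\E_{h\in[L]}\1_{E'_{n+h}}\big)^kd\mu\\
&\geq\big(\epsilon(\beta-L/N)\big)^k\geq3c.
\end{align*}
So the measure on the left is at least $2c$ for a proportion at least $c$ of the pairs $(H,n)$. For each such pair, $\Phi_H(n)=1$. Almost all tuples are good, so Proposition \ref{detect} gives
$$
\frac1{L^k}\sum_{H\text{ good}}\E\,\omega_HY_H\Phi_H\geq\frac ck-o_w(1).
$$
Let $Q$ be the set of the least elements of the $(m,WL)$-strings satisfying \eqref{success}. If $Y_H(n)\Phi_H(n)>0$, then $\ap{n+h_i}\in Q$ for some $i$. Shifting $n$ by $h_i$ alters only $O(L)$ terms, each of size at most $N^{o(1)}$. Thus
$$
\sum_{n\leq N}\1_Q(\ap n)V_b(n)\geq\frac{cN}{2k}.
$$
The Cauchy-Schwarz inequality and Lemma \ref{second}, for the single form $n$, complete the proof.
\end{proof}

\section{Dense models}

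In this section $N$ is prime. Let $\nu_b(n)$ be the average of $\nu_{H,i}(n-h_i)$ over all good $H$ and all $i$. By \eqref{kappa}, there is a constant $C_1\geq1$, independent of $w$, such that for every set $Q$ of primes the function
$$
\theta_{Q,b}(n)=C_1^{-1}\1_{Q\cap\cP}(\ap n)V_b(n),\qquad n\in[N]=\Z_N,
$$
is at most $\nu_b$. We show that if $Q$ meets all strings, then $\theta_{Q,b}$ has a dense model which is bounded away from $0$ on most of $\Z_N$.

\begin{proposition}\label{model}
Fix $\epsilon,\eta\in(0,1)$ and put $c=\epsilon^k/(2kC_1)$. Let $w$ be large, and let $Q$ meet every $(m,WL)$-string. Then there is $g:\Z_N\to[0,1]$ with
$$
\|\theta_{Q,b}-g\|_{U^s(\Z_N)}\leq\eta,\qquad\E(c-g)_+\leq c\epsilon.
$$
\end{proposition}

It is essential that $c$ does not depend on $\eta$. Let $\cD$ be the convex hull of the dual functions
$$
n\mapsto\E_{\bfy\in\Z_N^s}\prod_{\alpha\in\{0,1\}^s\setminus\{0\}}f_\alpha(n+\alpha\cdot\bfy),\qquad f_\alpha:\Z_N\to[-1,1].
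$$
It contains the constants in $[-1,1]$ and is translation invariant. By the Gowers-Cauchy-Schwarz inequality,
\begin{equation}\label{dual}
|\E fu|\leq\|f\|_{U^s(\Z_N)}\qquad\text{for all }u\in\cD\text{ and all }f.
\end{equation}
Moreover, $\cD$ is closed under multiplication (cf.\ \cite{HK12}). In fact, the product of the dual functions of $(f_\alpha)$ and $(f'_\alpha)$ is the average, over $\bfy'\in\Z_N^s$, of the dual functions of $\big(f_\alpha(\cdot)f'_\alpha(\cdot+\alpha\cdot\bfy')\big)$.

The following lemma is a variant of the duality arguments in \cite{Go10}.

\begin{lemma}\label{convex}
Let $J\geq1$ be an integer, $c,\epsilon\in(0,1)$ and $f:\Z_N\to[0,1]$. Assume that $\E fu\geq c$ for every $u\in2^J\cD$ with $0\leq u\leq1$ and $\E u\geq\epsilon$. Then there is $g:\Z_N\to[0,1]$ with $\E(c-g)_+\leq c\epsilon$ and $\|f-g\|_{U^s(\Z_N)}^{2^s}\leq J^{-1/2}$.
\end{lemma}

\begin{proof}
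The set $\cK$ of all $g:\Z_N\to[0,1]$ with $\E(c-g)_+\leq c\epsilon$ is non-empty, compact and convex. Choose $g\in\cK$ minimizing $\|f-g\|_{U^s(\Z_N)}^{2^s}$. Let $\Delta\in\cD$ be the dual function with all $f_\alpha=f-g$. For $g'\in\cK$, differentiating along the segment from $g$ to $g'$ gives $\E(g'-g)\Delta\leq0$. Hence
\begin{equation}\label{minimal}
\|f-g\|_{U^s(\Z_N)}^{2^s}=\E(f-g)\Delta\leq\E(f-g')\Delta\qquad\text{for all }g'\in\cK.
\end{equation}

Put $v=(1+\Delta)/2$, so that $v$ and $1-v$ are non-negative members of $\cD$. The functions $B_j=\binom Jjv^j(1-v)^{J-j}$, $0\leq j\leq J$, have sum $1$. Let $a_j=\E fB_j/\E B_j$, or $a_j=1$ if $B_j$ vanishes identically. Set
$$
g'=\sum_{j=0}^Ja_jB_j,\qquad u=\sum_{j:\,a_j<c}B_j.
$$
Then $u\in2^J\cD$, $0\leq u\leq1$ and $\E fu<c$. So $\E u<\epsilon$ by the hypothesis. Since $c(1-u)\leq g'\leq1$, it follows that $g'\in\cK$. Finally, $\E(f-a_j)B_j=0$ for each $j$, and therefore
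$$
\E(f-g')\Delta=2\sum_{j=0}^J\E\,(f-a_j)B_j\cdot\Big(v-\frac jJ\Big)\leq2\,\E\sum_{j=0}^JB_j\Big|v-\frac jJ\Big|\leq J^{-1/2}.
$$
The last step uses $\sum_jB_j(v-j/J)^2=v(1-v)/J$. Now apply \eqref{minimal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Fix $J$ with $J^{-1/2}\leq(\eta/2)^{2^s}$. By ($*$) and Lemma \ref{tools}(i), there is $f:\Z_N\to[0,1]$ with $\|\theta_{Q,b}-f\|_{U^s(\Z_N)}=o_w(1)$. It is enough to check that $f$ satisfies the hypothesis of Lemma \ref{convex}.

Let $u\in2^J\cD$ with $0\leq u\leq1$ and $\E u\geq\epsilon$. Put $\Phi_H(n)=\prod_{i=1}^ku(n+h_i)$. Then $\Phi_H\in2^{Jk}\cD$. So $\cE_H(\Phi_H)=o_w(1)$ for good $H$, uniformly in $u$, by Proposition \ref{uniform}, \eqref{cyclic} and \eqref{dual}. Also
$$
\E_{H\in[L]^k}\E\,\Phi_H=\E_{n\in\Z_N}\big(\E_{h\in[L]}u(n+h)\big)^k\geq\epsilon^k.
$$
Since $Q$ meets every $(m,WL)$-string,
$$
Y_H(n)\Phi_H(n)\leq\sum_{i=1}^k\1_{Q\cap\cP}(\ap{n+h_i})\,u(n+h_i).
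$$
Multiply by $L^{-k}\omega_H(n)$, sum over good $H$, average over $n$, and shift $n$ as in Section 4. Proposition \ref{detect} gives $C_1\E\,\theta_{Q,b}u\geq\epsilon^k/k-o_w(1)$. By \eqref{dual}, we conclude that $\E fu\geq2c-o_w(1)\geq c$.
\end{proof}

\section{The proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

We first note how Proposition \ref{recur} will be used. Fix $w\geq w_0$, and suppose that for every large $N$ its hypothesis holds for some $b$. The choice $L=w$ gives $\gg_wN(\log N)^{-k}$ strings of diameter at most $wW$ satisfying \eqref{success}, so there are infinitely many of them. The choice $L=\lfloor W^{-3}\log N\rfloor$ gives $\gg_wN/\log N$ strings satisfying \eqref{success} and starting below $W(N+1)$. By the prime number theorem, the indices of their first members have positive lower density.

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $\lambda=\mu(A)^{\ell+1}-\epsilon$ is positive. The family $E_n=\bigcap_{j=0}^\ell T^{-j(n-1)}A$ has type $(\ell+1,1)$. By \cite[Theorem 1.2]{DLMS21}, the set $\Lambda_{A,\epsilon/3}^{(\ell)}$ has positive lower density in the primes, say $3\beta$. With $\rho$ as in Section 4, let
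$$
u(n)=\rho\big(3\epsilon^{-1}(\mu(E_n)-\lambda)-1\big).
$$
Then $u=1$ on $\Lambda_{A,\epsilon/3}^{(\ell)}$, and $u(n)=0$ unless $\mu(E_n)\geq\lambda+\epsilon/3$. By the pigeonhole principle, for every large $N$ there is $b\in(-W,0)$ with $(b,W)=1$ and
$$
\E\,\frac{\phi(W)}W\varpi(\ap n)\,u(\ap n)\geq2\beta.
$$
The theorem of Green, Tao and Ziegler states that $\|\frac{\phi(W)}W\varpi(\ap n)-1\|_{U^s[N]}=o_w(1)$ for every $s$, uniformly in $b$ (see \cite[Theorem 2.2]{FHK13} for this formulation). So Lemma \ref{anti} gives $\E\,u(\ap n)\geq\beta$ when $w$ is large. Proposition \ref{recur} now applies, with $\epsilon/3$ in place of $\epsilon$. The first condition in \eqref{success} places the string in $\Lambda_{A,\epsilon}^{(\ell)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $b=1$ and $E_n=A\cap\bigcap_jT^{-P_j(n-1)}A$. We use the uniform polynomial Szemer\'edi theorem \cite[Theorem 4.1]{FHK13}. It provides $\beta>0$, depending only on $\ell$, $d$ and $\mu(A)$, such that
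$$
\liminf_{N\to\infty}\E_{n\in[N]}\,\mu\bigg(A\cap\bigcap_{j=1}^\ell S_{1,j}^nS_{2,j}^{n^2}\cdots S_{d,j}^{n^d}A\bigg)\geq3\beta
$$
for any commuting invertible measure-preserving transformations $S_{i,j}$. Whatever $W$ is, $T^{-P_j(Wn)}$ has this form. Hence, for large $N$, we have $\mu(E_{\ap n})\geq\beta$ for at least $\beta N$ values of $n\in[N]$. Apply Proposition \ref{recur} with $\lambda=0$ and $\epsilon=\beta$. The constants $c$ and $C=wW$ depend only on $m,\ell,d$ and $\mu(A)$.
\end{proof}

For Theorem \ref{T3} we need the generalized von Neumann theorem.

\begin{lemma}\label{neumann}
Given $d,t,B$, there are $s\geq2$ and $M\geq\max(4^s,t)$ such that for every $\delta>0$ there is $\eta>0$ with the following property. Let $N$ be a large prime and let $\nu$ be $(M,\eta)$-pseudorandom on $\Z_N$. Let $|f_1|,\ldots,|f_t|\leq\nu$ and $\min_j\|f_j\|_{U^s(\Z_N)}\leq\eta$. Then
$$
\bigg|\sum_{\bfn\in K\cap\Z^d}\prod_{j=1}^tf_j(\psi_j(\bfn))\bigg|\leq\delta N^d
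$$
for every convex $K\subseteq[-N/M,N/M]^d$ and every system of finite complexity with linear coefficients bounded by $B$.
\end{lemma}

\begin{proof}
This is \cite[Proposition 7.1$'$]{GT10}, together with the reduction to normal form in \cite[Section 4]{GT10}. Only the linear forms condition is used there; see also \cite[Section 3]{BST23}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $s$ and $M$ from Lemma \ref{neumann}, and then $k$ and $F$ as in Section 3. Put
$$
\epsilon=\frac1{2(t+1)B(4M)^d},\qquad c_1=\frac{\epsilon^k}{2kC_1}.
$$
Next choose $\eta$ small, and then $w$ large. All these parameters depend only on $m,d,t,B$. Let $C=wW^4$ and $L=\lfloor D/W^4\rfloor$, and let $N$ be a prime in $[2MX/W,4MX/W]$. Then $L$ satisfies \eqref{bL}, and each $Q_j$ meets every $(m,WL)$-string.

By admissibility, there is $\bfa\in[W]^d$ such that all $\psi_j(\bfa)$ are coprime to $W$. Write
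$$
\psi_j(W\bfn+\bfa)=W\psi_j'(\bfn)+b_j,\qquad-W<b_j<0.
$$
The forms $\psi'_j$ and $\psi_j$ have the same linear part. The convex set $(K-\bfa)/W$ lies in $[-N/M,N/M]^d$ and has volume at least $2(t+1)\epsilon N^d$. Let $K'$ be the set of its lattice points. Then $|K'|\geq(t+1)\epsilon N^d$ and $\psi'_j(K')\subseteq[N]$.

Let $\theta_j=\theta_{Q_j,b_j}$, and let $g_j$ be the corresponding function from Proposition \ref{model}. For non-negative $y_1,\ldots,y_t$, we have $\prod_jy_j\geq1-\sum_j(1-y_j)_+$. We apply this with $y_j=g_j(\psi'_j(\bfn))/c_1$. Each $\psi'_j$ takes every value in $\Z_N$ exactly $N^{d-1}$ times on $\Z_N^d$, so
$$
\sum_{\bfn\in K'}\prod_{j=1}^tg_j(\psi'_j(\bfn))\geq c_1^t\big(|K'|-t\epsilon N^d\big)\geq c_1^t\epsilon N^d.
$$
By ($*$), the function $\nu=(1+\sum_j\nu_{b_j})/(t+1)$ is $(M,\eta)$-pseudorandom. The functions $\theta_j$, $g_j$ and $|\theta_j-g_j|$ are all at most $(t+1)\nu$. Using Lemma \ref{neumann}, we replace the $g_j$ by the $\theta_j$ one at a time. As $\eta$ is small in terms of $c_1$ and $\epsilon$, this gives
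$$
\sum_{\bfn\in K'}\prod_{j=1}^t\theta_j(\psi'_j(\bfn))\geq\frac12c_1^t\epsilon N^d.
$$
Each non-zero term yields a point $W\bfn+\bfa\in K$ at which $\psi_j\in Q_j$ for all $j$. Since $\theta_j\leq V_{b_j}$, the Cauchy-Schwarz inequality and Lemma \ref{second} show that the number of these terms is
$$
\gg N^d\bigg(\frac{L^{k-1}}{\cL^k}\bigg)^t\gg_w\bigg(\frac D{\log X}\bigg)^{kt}\frac{X^d}{(\log X)^t}.
$$
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The forms $1+\sum_{i\in I}n_i$, with $\emptyset\neq I\subseteq[r]$, make up an admissible system of finite complexity. Let $C$ be given by Theorem \ref{T3} for this system and $K=[\frac X{4r},\frac X{2r}]^r$. Suppose that $S+1$ contains only finitely many $(m,C)$-strings. Let $Q$ consist of the primes in these strings and the primes outside $S+1$. Then $Q$ meets every $(m,C)$-string. For large $X$, Theorem \ref{T3} with $D=C$ gives $n_1,\ldots,n_r$ none of whose non-empty sums lies in $S$. This is a contradiction.
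\end{proof}

\begin{remark}
The proof of Theorem \ref{T1} is a general transfer from positive density to strings. Let $(E_n)$ have any type and let $\lambda'>\lambda\geq0$. If the primes with $\mu(E_p)\geq\lambda'$ have positive lower density in the primes, then the conclusions of Theorem \ref{T1} hold for $\{p:\,\mu(E_p)>\lambda\}$. This covers the polynomial families treated in \cite{DLMS21}. Applied to arcs and rotations of the circle, it also upgrades the close pairs with $\|P(p)\|<\rho$ in \cite{ST21} to strings of any number of consecutive primes.
\end{remark}

\begin{remark}
By the examples in \cite{BHK05}, Theorem \ref{T1} fails for non-ergodic systems and for $\ell\geq4$. In Theorem \ref{T3}, the hypothesis on $Q_j$ cannot be replaced by any fixed relative density less than $1$, as the form $qn+1$ and the primes $p\not\equiv1\ (\mathrm{mod}\ q)$ show. We have not computed the constants $C$, and the method gives only lower bounds. It would be interesting to have an asymptotic formula in Corollary \ref{C1} when $I_1,I_2,I_3$ are residue classes.
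\end{remark}

\end{document}
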